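\documentclass[runningheads,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\NP}{\textsf{NP}}

\title{A Short Proof that Extending Simple Drawings is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is simple if no two edges meet more than once.
Arroyo, Derka, and Parada proved that it is \NP-complete to decide whether prescribed missing edges can be added to such a drawing while keeping it simple.
We give a short proof of this theorem by a reduction from a coloring problem.
Our drawing consists of a frame of five edges, one straight segment for each vertex to be colored, and three arcs for each pair of adjacent vertices.
It is given by explicit coordinates, and only one edge has to be inserted.
\end{abstract}

\section{Introduction}

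In a \emph{simple drawing} $D(G)$ of a graph $G$, the vertices are distinct points of the plane and the edges are Jordan arcs with no vertex in their interior.
Two edges have at most one point in common, which is a shared endpoint or a proper crossing, and no point is interior to three edges.
Let $M$ be a set of edges of the complement $\overline{G}$.
We say that $M$ can be \emph{inserted} into $D(G)$ if some simple drawing of $G+M$ contains $D(G)$, and we call such a drawing an \emph{extension}.

Even a single edge may be impossible to insert.
Examples were found by Eggleton (see~\cite{KS}), by Kyn\v{c}l~\cite{Kyncl}, and by Kyn\v{c}l, Pach, Radoi\v{c}i\'c, and T\'oth~\cite{KPRT}.
Arroyo, Derka, and Parada~\cite{ADP} showed that deciding whether $M$ can be inserted is \NP-complete.
Their reduction from monotone 3SAT interlocks copies of three gadgets, for variables, clauses, and wires, and each copy contributes an edge to $M$.

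Arroyo, Klute, Parada, Vogtenhuber, Seidel, and Wiedera~\cite{AKPVSW} then proved hardness for $|M|=1$.
They rewrite a 3SAT formula so that it has four types of clauses, and place variable and clause gadgets in one cell of a six-arc drawing from~\cite{KPRT}.
To confine the new edge, they add a family of auxiliary arcs and deduce, from the non-extendability of that drawing, that all these arcs must be crossed.
Kyn\v{c}l and Soukup~\cite{KS} adapted this proof to monotone curves on a cylinder.

\paragraph{Our Contribution}
In Section~\ref{sec:hard} we give a short proof of the theorem of~\cite{ADP}, which also covers the case $|M|=1$.
It has one type of gadget inside a five-edge frame, and it uses no earlier result on drawings.

Some ingredients are borrowed.
A 4-cycle through the ends of the new edge, with a further edge that blocks one side of the cycle, occurs in the gadgets of~\cite{ADP}.
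Our gadget is the clause gadget of~\cite{AKPVSW}, with single arcs replaced by bundles as in the variable gadget there.
Letting one edge end in two gadgets to express a conflict is also from~\cite{AKPVSW}.

The simplification comes from two observations.
First, the blocking edge can be routed so that it meets each edge joining two gadgets only once.
Hence one 4-cycle can hold all the gadgets, and it replaces both the six-arc drawing and the auxiliary arcs.
Second, the gadget can be read as a choice of one of three colors.
This makes variable gadgets and clause types unnecessary.

\section{Inserting prescribed edges is \NP-complete}
\label{sec:hard}

We prove the theorem in the following form.

\begin{theorem}\label{thm:main}
The problem of deciding, for a simple drawing $D(G)$ and a set $M$ of edges of $\overline{G}$, whether $M$ can be inserted into $D(G)$ is \NP-complete.
This remains true if $G$ is the disjoint union of a 4-cycle and a matching, and $M$ consists of one diagonal of the cycle.
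\end{theorem}

As usual, a drawing is encoded by its planarization, the plane graph obtained by turning crossings into vertices.
An extension has at most one crossing for each pair of edges, so its planarization has polynomial size.
We can guess it, and check in polynomial time that it describes a simple drawing of $G+M$ from which deleting $M$ leaves $D(G)$.
Thus the problem is in \NP.

For hardness we reduce from \emph{bipartite precoloring extension}.
An instance is a bipartite graph $H$ in which some vertices are \emph{precolored} with colors from $\{1,2,3\}$.
The question is whether $H$ has a proper 3-coloring that agrees with the precoloring.
Kratochv\'il~\cite{Krat} proved that this problem is \NP-complete; for completeness, Appendix~\ref{ap:prext} derives its hardness from 3-colorability.
Let $A$ and $B$ be the two vertex classes of $H$.
We may assume that $H$ has no isolated vertices.

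\subsection{Constructing a drawing from a precolored graph}

Put $N=5|E(H)|+3$.
The drawing $D=D(G)$ has three parts; see Fig.~\ref{fig:all}.

\paragraph{The frame.}
Draw a 4-cycle $uavb$ along the boundary of the rectangle $Q=[-N,N]\times[-3,3]$, with
\[
u=(-N,0),\qquad a=(0,3),\qquad v=(N,0),\qquad b=(0,-3).
\]
Add an S-shaped edge $s$, the \emph{blocker}.
It consists of the polygonal path
\[
(1-N,-1),\quad(-N-1,-1),\quad(-N-1,5),\quad(-1,5),\quad(0,0)
\]
and its reflection in the origin.

\paragraph{The bars.}
For each vertex $w$ of $H$ draw an edge $I_w$, the \emph{bar} of $w$, as an interval of the $x$-axis with integer ends and length $3\deg(w)+1$.
Make the bars pairwise disjoint, with $I_w\subseteq[2-N,-2]$ for $w\in A$ and $I_w\subseteq[2,N-2]$ for $w\in B$.
The choice of $N$ leaves enough room.
The integers in the interior of $I_w$ are its \emph{slots}.
Split them, from left to right, into three \emph{blocks} $S(w,1)$, $S(w,2)$, $S(w,3)$ of $\deg(w)$ slots each.

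\paragraph{The wires.}
For each edge $wz$ of $H$, with $w\in A$ and $z\in B$, and each color $c$, pick slots $p\in S(w,c)$ and $q\in S(z,c)$, so that every slot is picked exactly once.
If $c\in\{1,3\}$, the \emph{wire} of $(wz,c)$ is the edge drawn as the polygonal path
\[
(p,-1),\quad(p,6),\quad\bigl(\tfrac{p+q}{2},\,6+\tfrac{q-p}{2}\bigr),\quad(q,6),\quad(q,-1).
\]
If $c=2$, it is the reflection of this path in the $x$-axis.
A wire thus consists of two vertical \emph{legs} and a \emph{roof}.
The \emph{legs of a block} are those passing through its slots.
Finally, whenever a vertex $w$ is precolored with $c$, prolong each leg of $S(w,c)$ by three units at its free end.
These \emph{long} legs cross both the top and the bottom side of $Q$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.29cm]
\filldraw[fill=black!5,thick] (-8,-3) rectangle (8,3);
\draw[red!80!black,thick] (-7,-1)--(-9,-1)--(-9,5)--(-1,5)--(1,-5)--(9,-5)--(9,1)--(7,1);
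\draw[very thick] (-6,0)--(-2,0) (2,0)--(6,0);
\draw[blue] (-5,-4)--(-5,6)--(-1,10)--(3,6)--(3,-1);
\draw[blue] (-3,-1)--(-3,6)--(1,10)--(5,6)--(5,-1);
\draw[blue] (-4,1)--(-4,-6)--(0,-10)--(4,-6)--(4,1);
\draw[green!45!black,thick,dashed] (-8,0)--(-7,0)--(-5,2)--(-4,2)--(-3,-2)--(-1,0)--(1,0)--(3,-2)--(4,2)--(5,2)--(7,0)--(8,0);
\foreach \i/\j in {-8/0,8/0,0/3,0/-3,-7/-1,7/1,-6/0,-2/0,2/0,6/0,-5/-4,3/-1,-3/-1,5/-1,-4/1,4/1}
  \fill (\i,\j) circle (1.4pt);
\node[left] at (-8,0.3) {$u$};
\node[right] at (8,-0.3) {$v$};
\node[above] at (0.1,3) {$a$};
\node[below] at (-0.1,-3) {$b$};
\node[above,red!80!black] at (-7.5,5) {$s$};
\node[above] at (-2.1,0) {$I_w$};
\node[above] at (2.1,0) {$I_z$};
\node[blue] at (-4,8.2) {$1$};
\node[blue] at (4,8.2) {$3$};
\node[blue] at (3,-8.2) {$2$};
\end{tikzpicture}
\caption{The drawing $D$ when $H$ is a single edge $wz$ and $w$ is precolored with~$1$.
The wires are labeled by their colors.
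The dashed arc corresponds to giving $z$ color~$3$.}
\label{fig:all}
\end{figure}

\medskip
The blocker, the bars, and the wires form a matching that shares no vertex with the cycle.
All coordinates are multiples of $1/2$ of size $O(N)$, so $D$ and its planarization can be computed in polynomial time.

\begin{lemma}\label{lem:simple}
The drawing $D$ is simple.
\end{lemma}

\begin{proof}
The cycle does not cross itself, and $s$ crosses each of $ub$, $ua$, $vb$, $va$ once.
Bars meet only wires.
A wire crosses two different bars, once each.
Its left leg crosses each of $ua$, $ub$ at most once and misses $va$, $vb$; for its right leg it is the other way around.
A wire of color $1$ or $3$ meets $s$ only where its left leg has height $5$, and a wire of color $2$ only where its right leg has height $-5$.

Two wires can meet only in their roofs, and only if these lie on the same side of the $x$-axis.
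Let such roofs span the intervals $[p,q]$ and $[p',q']$, where $p<p'$.
They are disjoint if $q'<q$, and they cross once if $q<q'$.
The roof segments have slopes $\pm1$ and lie on distinct lines, so no three roofs share a point.
Every other crossing listed above also lies on just two edges.
\qed
\end{proof}

\subsection{Reduction from precoloring extension}

Theorem~\ref{thm:main} follows, with $M=\{uv\}$, from Lemma~\ref{lem:simple} and the next two lemmas.

\begin{lemma}\label{lem:sound}
If $uv$ can be inserted into $D$, then the precoloring extends to a proper 3-coloring of $H$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the inserted arc.
Every edge of the cycle is incident to $u$ or $v$, so $\gamma$ meets $\partial Q$ only in its ends.
Suppose that $\gamma$ runs outside $Q$.
The subarc of $s$ from $(-N,-1)$ to $(-3/5,3)$ also runs outside $Q$, and its ends separate $u$ from $v$ on $\partial Q$.
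Hence $\gamma$ meets this subarc.
For the same reason $\gamma$ meets its reflection in the origin, and so it meets $s$ twice, a contradiction.
Therefore $\gamma\subseteq Q$.
In particular, $\gamma$ meets every arc in $Q$ that joins the top side to the bottom side.

We claim that for each vertex $w$ of $H$ there is a color $c$ such that $\gamma$ meets all legs of $S(w,c)$.
Otherwise, choose for $c=1,2,3$ a leg $\ell_c$ of $S(w,c)$ that $\gamma$ misses.
From the top side of $Q$ we can walk down $\ell_1$ to $I_w$, along $I_w$ to $\ell_2$, and down $\ell_2$ to the bottom side.
Thus $\gamma$ meets $I_w$ strictly between $\ell_1$ and $\ell_2$.
Starting with $\ell_3$ instead, we see that it also meets $I_w$ strictly between $\ell_2$ and $\ell_3$.
So $\gamma$ meets $I_w$ twice, and this contradiction proves the claim.

Give each vertex a color as in the claim.
For a precolored vertex we can take its prescribed color, since $\gamma$ meets every long leg.
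If both ends of an edge $wz$ received the color $c$, then $\gamma$ would meet both legs of the wire of $(wz,c)$.
Hence the coloring is proper.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If the precoloring extends to a proper 3-coloring $f$ of $H$, then $uv$ can be inserted into $D$.
\end{lemma}

\begin{proof}
Assign a height $h(p)$ to each slot $p$ of each bar $I_w$ as follows:
\[
\setlength{\arraycolsep}{7pt}
\begin{array}{c|ccc}
 & p\in S(w,1) & p\in S(w,2) & p\in S(w,3)\\ \hline
f(w)=1 & +2 & +2 & -2\\
f(w)=2 & -2 & -2 & -2\\
f(w)=3 & -2 & +2 & +2
\end{array}
\]
Let $\gamma$ be the polygonal path that visits, from left to right, the points $u$, $v$, $(\pm(N-1),0)$, $(\pm1,0)$, and all points $(p,h(p))$.
Apart from its ends it lies in the interior of $Q$, and it meets $s$ only at the origin.

A segment of $\gamma$ between slots of different bars can meet the $x$-axis only at its midpoint, which lies between these bars.
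Each row of the table changes sign at most once, so $\gamma$ meets each bar at most once.

Of the two heights $\pm2$, a leg that is not long reaches only $+2$ if its color is $1$ or $3$, and only $-2$ if its color is $2$.
Long legs occur only in the blocks $S(w,f(w))$.
By the table, $\gamma$ therefore meets exactly the legs of the blocks $S(w,f(w))$, once each.
Since $f$ is proper, no wire has both legs in these blocks.

All these intersections are proper crossings, and none is a vertex or a crossing of $D$.
Thus adding $\gamma$ to $D$ gives a simple drawing.
\qed
\end{proof}

\section{Conclusions}

We have shown that extending a simple drawing is \NP-complete by letting one new edge choose a color at each bar it passes.
As $|M|=1$, the largest insertable subset of $M$ has size $0$ or $1$ in our instances.
So the maximization problem studied in~\cite{ADP} is \NP-hard to approximate within any factor, as also follows from~\cite{AKPVSW}.
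The longer construction of~\cite{AKPVSW} gives two refinements that we do not prove here: the ends of the new edge may be isolated vertices, and the drawing may be required to be pseudocircular.

\appendix

\section{Bipartite precoloring extension is \NP-hard}
\label{ap:prext}

The result is due to Kratochv\'il~\cite{Krat}, and the following argument is a standard one for list colorings.
Deciding whether a graph $K$ is 3-colorable is \NP-complete~\cite{GJS}.
Read colors modulo $3$.
Replace each edge $wz$ of $K$ by three paths $w\,r_1r_2r_3\,z$ with new inner vertices, one path for each color $c$.
Attach to $r_1$, $r_2$, $r_3$ leaves precolored with $c+2$, $c$, $c+1$, respectively.
The resulting graph is bipartite, and the colors available to $r_1$, $r_2$, $r_3$ are
\[
\{c,c+1\},\qquad\{c+1,c+2\},\qquad\{c+2,c\}.
\]
If $w$ and $z$ both have color $c$, then $r_1$ gets $c+1$, $r_3$ gets $c+2$, and no color remains for $r_2$.
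If $w$ does not have color $c$, give $c$ to $r_1$, $c+1$ to $r_2$, and to $r_3$ an available color different from that of $z$.
If $z$ does not have color $c$, give $c$ to $r_3$, $c+2$ to $r_2$, and to $r_1$ an available color different from that of $w$.
So all three paths can be colored exactly when $w$ and $z$ have different colors.
Hence the precoloring extends if and only if $K$ is 3-colorable.
\qed

\end{document}
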